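\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bd}{\bar\partial}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UV}{\mathrm{UV}}

\title{\bfseries Holographic Interfaces of Arbitrary Profile\\ in $\N=4$ SYM: Janus and Flows to J-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct the holographic dual of the Janus configuration of $\N=4$ SYM with three-dimensional $\N=4$ supersymmetry for an arbitrary bounded profile of the gauge coupling. In five-dimensional $\SO(6)$ gauged supergravity the BPS equations reduce to a single elliptic equation. We prove that it has a unique regular solution for every profile bounded away from zero and infinity. The solutions uplift to type IIB supergravity and their infrared limit can be found exactly. Parallel interfaces fuse into one conformal Janus interface, and a periodic coupling flows back to $\N=4$ SYM with $g_{\rm IR}^4=\langle g^2\rangle/\langle g^{-2}\rangle$. Profiles with a hyperbolic $\SL(2,\mathbb Z)$ monodromy also have regular duals, all of which flow to the $\N=4$ J-fold.
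\end{abstract}

\tableofcontents

\section{Introduction}

The coupling of $\N=4$ SYM can depend on a spatial coordinate $y$ without breaking all supersymmetry, provided suitable operators are added to the Lagrangian. The resulting Janus configurations preserve three-dimensional $\N=4$, $\N=2$ or $\N=1$ supersymmetry \cite{DEG1}. In the $\N=4$ case the function $g_{\rm YM}(y)$ is completely free. The $\theta$-angle may vary too, with $\tau(y)$ moving in an arbitrary way along a geodesic of the upper half-plane \cite{GW}. Only a step function gives a conformal interface.

Little of this freedom has been realized in gravity. The dual of the $\N=4$ step was found in \cite{DEG2}. Bobev, Gautason, Pilch, Suh and van Muiden \cite{BGPSM} obtained it in five-dimensional supergravity, together with its $\N=2$ and $\N=1$ counterparts. They associated to each an AdS$_4\times S^1\times S^5$ J-fold, the $\N=4$ one being that of \cite{IST,AT}. Larger families with AdS$_4$ slices were constructed in \cite{ACGRR1,ACGRR2}, and a three-parameter $\N=2$ family is now known in closed form \cite{Gautason}. Among non-conformal profiles, the exponential one is special because a residual symmetry reduces the problem to ODEs. It drives a flow to the J-fold \cite{AGRR,GS}, which is known exactly in the $\N=4$ case \cite{AGRR}. Whether such flows exist when $\tau$ traverses the same geodesic in some other way was left open in \cite{AGRR}.

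All of these solutions depend on finitely many parameters. A general profile requires nonlinear PDEs. These were derived in five dimensions in \cite{ACGRR1}, and the related ten-dimensional D3-D5-NS5 equations were derived in \cite{Lunin}. Recently the latter were used to smear the Janus interface to first order in the jump \cite{Dulac}. For spatially modulated masses in the ABJM theory the analogous problem becomes linear \cite{ABJMmod}. We are not aware of a nonlinear construction with a free function for the Janus configuration of $\N=4$ SYM.

In this paper we give one. We show that the $\N=4$ BPS equations are equivalent to
\begin{equation}\label{master}
\partial_u^2h-\frac1u\,\partial_uh=2\,\partial_s^2\big(h^{-1/2}\big)\,,
\end{equation}
where the value of $h$ at $u=0$ is the square of the string coupling. We then prove that every bounded profile, however rapidly or strongly it varies, has exactly one regular dual in this sector. We do the same for profiles with hyperbolic monodromy, which answers the question of \cite{AGRR} for $\N=4$ supersymmetry. The solutions are in general not available in closed form, but their infrared limits are, see Table~\ref{tab}.

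\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Coupling profile & Infrared geometry & Constructed in\\
\midrule
single step & conformal Janus & \cite{DEG2,BGPSM}\\
exponential & J-fold & \cite{AGRR}\\
\midrule
any interpolation between two values & conformal Janus & Section~\ref{sec:IR}\\
periodic & AdS$_5$ & Section~\ref{sec:IR}\\
exponential times periodic & J-fold & Section~\ref{sec:Jfold}\\
\bottomrule
\end{tabular}
\caption{Coupling profiles with $\N=4$ supersymmetry and the infrared limits of their duals. The last three rows each contain a free function.}
\label{tab}
\end{table}

In Section~\ref{sec:Janus} we derive \eqref{master}, present the solutions for bounded profiles and uplift them to ten dimensions. Section~\ref{sec:Jfold} treats the flows to the J-fold, and Section~\ref{sec:concl} lists some open problems. Appendix~\ref{app:BPS} contains the BPS equations and a check of the equations of motion. Existence, uniqueness and regularity are proved in Appendix~\ref{app:proof}.

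\section{The gravity dual of a general $\N=4$ interface}
\label{sec:Janus}

\subsection{The five-dimensional equations}

We use the $\SO(3)\times\SO(3)$ invariant truncation of $\SO(6)$ gauged supergravity from \cite{BGPSM}, with the two phases set to zero and unit AdS$_5$ radius. The remaining scalars $\alpha$, $\chi$ and $\varphi$ are dual to operators of dimension $2$, $3$ and $4$. Define
\begin{equation}
T=\e^{3\alpha+\varphi}\,\frac{1+\rmi\sinh4\chi}{\cosh4\chi}\,,\qquad U=\e^{\alpha-\varphi}\,,\qquad \zeta=TU\,,\qquad \Sigma=\zeta+\bar\zeta>0\,.
\end{equation}
In these variables the Lagrangian is
\begin{equation}\label{lag}
\mathcal L=R-\frac{2\,\partial_\mu T\partial^\mu\bar T}{(T+\bar T)^2}-\frac32(\partial_\mu\log U)^2-\mathcal P\,,\qquad \mathcal P=-9-3\,\frac{1+|\zeta|^2}{\Sigma}\,.
\end{equation}
A general profile preserves only three-dimensional Poincar\'e symmetry. We therefore take
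\begin{equation}\label{ansatz}
\dd s_5^2=\e^{2A}\dd x_{1,2}^2+\e^{2V}\dd w\,\dd\bar w\,,
\end{equation}
with all fields defined on a surface $\mathcal S$ with complex coordinate $w$. As shown in Appendix~\ref{app:BPS}, the BPS equations of \cite{ACGRR1} reduce to
\begin{gather}
\partial A=(1+\zeta)p\,,\qquad \partial\log U=(1-\zeta)p\,,\qquad \e^{2V}=8\Sigma|p|^2\,,\label{bps1}\\
\partial\bd A=\big(3\Sigma-1-|\zeta|^2\big)|p|^2\,,\qquad U\bd T=\tfrac32\Sigma(1-\zeta)\bar p\,.\label{bps2}
\end{gather}
Here $\partial=\partial_w$ and the first equation defines $p$, which vanishes nowhere. Solutions preserve eight supercharges and satisfy the equations of motion.

The system simplifies in terms of the positive functions $u=\e^{-A}/U$ and $v=\e^{-A}U$. The first two equations in \eqref{bps1} become
\begin{equation}\label{uv}
\partial\log u=-2p\,,\qquad \partial\log v=-2\zeta p\,.
\end{equation}
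The equation for $T$ reads $\bd\zeta=\big[(\tfrac32\Sigma-|\zeta|^2)-\zeta(\tfrac32\Sigma-1)\big]\bar p$. Since $1+\zeta\neq0$, the pair \eqref{bps2} is then equivalent to
\begin{equation}\label{pp}
\bd p=\big(\tfrac32\Sigma-1\big)|p|^2\,,\qquad \bd(\zeta p)=\big(\tfrac32\Sigma-|\zeta|^2\big)|p|^2\,.
\end{equation}
Both left-hand sides are real by \eqref{uv}, and therefore
\begin{equation}
\begin{aligned}
\mathrm{Re}\,\bd\big(U^3\partial u\big)&=-2uU^3\big[\bd p-(\tfrac32\Sigma-1)|p|^2\big]\,,\\
\mathrm{Re}\,\bd\big(U^{-3}\partial v\big)&=-2vU^{-3}\big[\bd(\zeta p)-(\tfrac32\Sigma-|\zeta|^2)|p|^2\big]\,.
\end{aligned}
\end{equation}
Hence \eqref{bps2} is equivalent to two conservation laws on $\mathcal S$,
\begin{equation}\label{cons}
\dd\big(U^3\!*\dd u\big)=0\,,\qquad \dd\big(U^{-3}\!*\dd v\big)=0\,.
\end{equation}

We solve the first by setting $\dd s=U^3*\dd u$. Because $\dd u\neq0$, the pair $(u,s)$ is a coordinate system near every point. With $h=U^{-4}$ we have $v=u\,h^{-1/2}$, and the metric on $\mathcal S$ is conformal to $\dd u^2+h^{3/2}\dd s^2$. Using subscripts for derivatives, the second conservation law is
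\begin{equation}\label{Zdef}
Z_u+v_{ss}=0\,,\qquad Z\equiv h^{3/2}v_u=h-\tfrac12u\,h_u\,.
\end{equation}
This is equation \eqref{master}. All other fields follow from \eqref{bps1} and \eqref{uv} without further integration:
\begin{gather}
\dd s_5^2=\frac1{u^2}\Big[\sqrt h\,\dd x_{1,2}^2+\frac Zh\big(\dd u^2+h^{3/2}\dd s^2\big)\Big]\,,\label{metric}\\
\zeta=\frac Zh-\frac{\rmi\,u\,h_s}{2h^{7/4}}\,,\qquad \e^{4\alpha}=|\zeta|\,,\qquad \sinh4\chi=\frac{\mathrm{Im}\,\zeta}{\mathrm{Re}\,\zeta}\,,\qquad \e^{4\varphi}=h\,|\zeta|\,.\label{scalars}
\end{gather}
The sign of $\mathrm{Im}\,\zeta$ is a choice of orientation. Each step is reversible, so every positive solution of \eqref{master} \emph{with $Z>0$} gives a supersymmetric background. The equation is invariant under
\begin{equation}\label{scaling}
h(u,s)\ \to\ \mu^{-1}h\big(\lambda u,\;s_0+\lambda\mu^{-3/4}s\big)\,,\qquad \lambda,\mu>0\,.
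\end{equation}
This acts on the background as a change of coordinates together with a shift of $\varphi$.

The conformal boundary lies at $u=0$. If $h\to\gamma^2$ and $\zeta\to1$ there, then $\e^{2\varphi}\to\gamma$, so $\gamma=g_{\rm YM}^2/4\pi$. The boundary metric is $\dd x_{1,2}^2+\dd y^2$ with $\dd y=\gamma\,\dd s$. A profile $\gamma(y)$ therefore determines Dirichlet data for \eqref{master}:
\begin{equation}\label{data}
s=\int\frac{\dd y}{\gamma(y)}\,,\qquad h_\UV(s)=\gamma(y)^2\,.
\end{equation}
For smooth $\gamma$ the usual boundary expansion reads $h=\gamma^2-\gamma(\log\gamma)''\,u^2\log u+\dots$, where a prime denotes $\partial_y$. With $z=u/\sqrt\gamma$ it gives
\begin{equation}
4\chi=-(\log\gamma)'\,z+\dots\,,\qquad 4\alpha=(\log\gamma)''\,z^2\log z+\dots\,.
\end{equation}
These are fermion and boson mass sources of the form required by $\N=4$ supersymmetry in the field theory \cite{DEG1,AGRR}. The proofs below do not use this expansion.

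\subsection{Comparison to the literature}
\label{sec:lit}

A constant $h$ gives AdS$_5$. For a conformal interface, $f=h^{-1/2}$ depends only on $\sigma=s/u$. Multiplying \eqref{master} by $u^2\sigma$ and integrating once gives
\begin{equation}
\Big(\sigma+\frac{\sigma^3}{f^3}\Big)\frac{\dd f}{\dd\sigma}=f-f_*\,,
\end{equation}
with a constant $f_*$. This equation is linear in $\sigma^{-2}$ as a function of $f$. The solution interpolating between $f_L=1/\gamma_L$ and $f_R=1/\gamma_R>f_L$ is
\begin{equation}\label{janus}
\frac su=f\,(f-f_*)\sqrt{\frac{f_L+f_R}{2(f_R-f)(f-f_L)}}\,,\qquad f_*=\frac{2f_Lf_R}{f_L+f_R}\,.
\end{equation}
The case $f_R<f_L$ follows from $s\to-s$.

By the uniqueness statement below, \eqref{janus} is the Janus solution of \cite{DEG2,BGPSM}. As a check, let $C=(f_L+f_R)/(2\sqrt{f_Lf_R})$. At $f^2=f_Lf_R$ one finds $\alpha=0$ and $\sinh^24\chi=8C(C-1)/(C+1)^2$. These are the values at the turning point in \cite{BGPSM}, whose parameter is $\mathcal I=1-C^{-2}$.

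\subsection{The five-dimensional Janus}

It is not obvious that a general profile has a smooth dual. Large gradients of $\gamma$ act as large masses and could drive $Z$ to zero, where the metric degenerates and the scalars diverge. Our main result is that this never happens.

We call a background \emph{regular} if it is smooth, $\mathcal S$ is complete, and $\alpha$, $\chi$ and the curvature are bounded. To allow for discontinuous profiles, the boundary value of $h$ is defined as the weak limit of $h(u,\cdot)$ as $u\to0$.

\medskip\noindent\textbf{Result A.} \emph{Let $\gamma(y)$ be measurable with $0<\gamma_{\min}\le\gamma\le\gamma_{\max}$.}
\begin{enumerate}
\item[(i)] \emph{On the half-plane $u>0$, equation \eqref{master} has exactly one solution with $h$ and $1/h$ bounded and with boundary value \eqref{data}. It obeys $\gamma_{\min}^2\le h\le\gamma_{\max}^2$.}
\item[(ii)] \emph{This solution has $Z>0$ and the background is regular. The bounds on $\alpha$, $\chi$ and the curvature depend only on $\gamma_{\max}/\gamma_{\min}$.}
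\item[(iii)] \emph{At every boundary point where $\gamma$ is continuous, the background approaches AdS$_5$ with $\e^{2\varphi}=\gamma(y)$. For any $\gamma$, the same holds as $u\to0$ at almost every fixed $s$.}
\item[(iv)] \emph{If a sequence of profiles obeys common bounds and the data $h_\UV$ converge weakly, then the solutions converge with all derivatives, on compact sets, to the solution for the limiting data.}
\item[(v)] \emph{Every solution of \eqref{bps1}--\eqref{bps2} with bounded scalars on a complete, simply connected $\mathcal S$ arises in this way.}
\end{enumerate}

The proof is in Appendix~\ref{app:proof}. The essential point for (ii) is that $Z$ satisfies a linear equation. Differentiating \eqref{Zdef} with respect to $u$ gives
\begin{equation}\label{Zeq}
Z_{uu}+\big(h^{-3/2}Z\big)_{ss}=0\,,
\end{equation}
and we show that this propagates the positivity of $Z$ from the boundary into the bulk. Part (iv) implies that the dual of a discontinuous profile is the limit of the duals of its smoothed versions.

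\subsection{Fusion and boomerang flows}
\label{sec:IR}

The infrared limit is the limit of $h(\lambda u,\lambda s)$ as $\lambda\to\infty$. By \eqref{scaling} this function is the solution with data $h_\UV(\lambda s)$. Since $h_\UV\,\dd s=\gamma\,\dd y$, the averages of $h_\UV$ over the two half-lines are
\begin{equation}\label{means}
\gamma_{R}^2=\lim_{Y\to+\infty}\frac{\int_0^Y\gamma\,\dd y}{\int_0^Y\gamma^{-1}\dd y}\,,\qquad \gamma_{L}^2=\lim_{Y\to-\infty}\frac{\int_0^Y\gamma\,\dd y}{\int_0^Y\gamma^{-1}\dd y}\,.
\end{equation}
Whenever these limits exist, $h_\UV(\lambda s)$ converges weakly to the step from $\gamma_L^2$ to $\gamma_R^2$. Part (iv) then shows that \emph{the infrared geometry is the conformal Janus \eqref{janus} with the couplings \eqref{means}}. It is AdS$_5$ if the two couplings agree.

Consider first a piecewise constant profile with finitely many steps. Taking $\lambda\to0$ around any step gives the conformal Janus for the two adjacent couplings. Taking $\lambda\to\infty$ gives the conformal Janus for the two outermost couplings. The solution thus describes the fully backreacted fusion of parallel interfaces. The same infrared limit is reached by every bounded interpolation between those two couplings, monotonic or not.

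Next let $\gamma$ be periodic, and write $\langle\cdot\rangle$ for the average over $y$. The solution returns to AdS$_5$ in the infrared, so it is a boomerang flow in the sense of \cite{boomerang}. In that AdS$_5$ the coordinate normalized like $x_{1,2}$ is $\gamma_{\rm IR}\,s$, which at long distances equals $\nu y$ with
\begin{equation}\label{boom}
\gamma_{\rm IR}=\sqrt{\frac{\langle\gamma\rangle}{\langle\gamma^{-1}\rangle}}\,,\qquad \nu=\sqrt{\langle\gamma\rangle\langle\gamma^{-1}\rangle}\ \ge1\,.
\end{equation}
Thus $\nu$ is the index of refraction along $y$. These formulae are exact in the amplitude of the modulation. They also hold for a disordered coupling, provided its averages exist and are the same on both half-lines.

It is instructive to compare with a free Maxwell field with Lagrangian $-F^2/4\gamma(y)$. Across the layers, the tangential components $F_{ij}$ and the combination $\gamma^{-1}F_{yi}$ are continuous. The long-wavelength Lagrangian is therefore
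\begin{equation}
-\tfrac14\langle\gamma^{-1}\rangle F_{ij}F^{ij}-\tfrac12\langle\gamma\rangle^{-1}F_{yi}F^{yi}\,.
\end{equation}
In the coordinate $\nu y$ this is Maxwell theory with coupling $\gamma_{\rm IR}$. Both quantities in \eqref{boom} thus take the same values at strong coupling as in the free theory.

\subsection{The ten-dimensional Janus}

Any solution of the five-dimensional theory uplifts to type IIB supergravity \cite{BHS}. For this truncation the uplift is given in Section~2.3 of \cite{BGPSM}. In our variables the Einstein frame metric and the dilaton are
\begin{gather}
\dd s_{10}^2=(K_1K_2)^{1/4}\Big[\dd s_5^2+\dd\theta^2+\frac{\cos^2\theta}{K_1}\dd\Omega_2^2+\frac{\sin^2\theta}{K_2}\dd\widetilde\Omega_2^2\Big]\,,\qquad \e^{2\Phi}=h\,\frac{K_1}{K_2}\,,\\
K_1=\sin^2\theta+\frac{|\zeta|^2}{\mathrm{Re}\,\zeta}\cos^2\theta\,,\qquad K_2=\cos^2\theta+\frac{\sin^2\theta}{\mathrm{Re}\,\zeta}\,.
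\end{gather}
The axion vanishes, and the form fields are obtained by inserting \eqref{scalars} into the expressions of \cite{BGPSM}. By part (ii), $K_1$ and $K_2$ are bounded above and below. The ten-dimensional background is therefore smooth and has a bounded dilaton.

A constant $\SL(2,\mathbb R)$ transformation maps the imaginary $\tau$-axis to any other geodesic. We thus obtain a dual for every configuration of \cite{GW} in which $\tau(y)$ stays in a compact part of its geodesic.

\section{Flows to the $\N=4$ J-fold}
\label{sec:Jfold}

We now consider profiles with a hyperbolic monodromy,
\begin{equation}\label{hyp}
\gamma(y+\ell)=\e^{-k\ell}\,\gamma(y)\,,\qquad k>0\,,
\end{equation}
where $\log\gamma$ is measurable and locally bounded. The coordinate $s=\int_{-\infty}^y\dd y/\gamma$ now covers a half-line, and $s(y+\ell)=\e^{k\ell}s(y)$. We set
\begin{equation}\label{cyl}
\dd s=\e^{k\rho}\dd\rho\,,\qquad t=\e^{k\rho}u^2\,,\qquad h=\e^{-2k\rho}F(t,\rho)\,,
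\end{equation}
with $s=\e^{k\rho}/k$. Equation \eqref{master} becomes
\begin{equation}\label{Feq}
\mathcal E[F]\equiv2t\,F_{tt}-D(D+k)F^{-1/2}=0\,,\qquad D=\partial_\rho+kt\,\partial_t\,.
\end{equation}
The boundary value $F_\UV=(ks\gamma)^2$ has period $\ell$ in $\rho$ and lies between two positive constants $c_1$ and $c_2$.

If $F$ is independent of $\rho$, then \eqref{Feq} says that $2F-k^2tF^{-1/2}$ is linear in $t$. We need the solutions $F_c(t)$ for which it is constant,
\begin{equation}\label{Fc}
F_c-\tfrac12k^2t\,F_c^{-1/2}=c\,.
\end{equation}
For $c=0$ this gives $F_J=(k^2t/2)^{2/3}$, or
\begin{equation}\label{J}
h_J=\Big(\frac{u^2}{2s^2}\Big)^{2/3}\,,\qquad \frac Zh=\frac13\,,\qquad \alpha=0\,,\qquad \cosh4\chi=3\,.
\end{equation}
This is the $\N=4$ J-fold. For $c>0$ the profile is a pure exponential, and \eqref{Fc} is the exact flow of \cite{AGRR} in our coordinates. The left-hand side of \eqref{Fc} increases with $F_c$. It follows that $F_c$ increases with $c$ and with $t$, and that
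\begin{equation}\label{Fcb}
\max(c,F_J)\le F_c\le c+F_J\,.
\end{equation}
These solutions serve as barriers for the general problem.

\medskip\noindent\textbf{Result B.} \emph{For every profile \eqref{hyp}, equation \eqref{Feq} has exactly one solution on $t>0$ that has period $\ell$ in $\rho$, has boundary value $F_\UV$, and for which $F/(1+t^{2/3})$ is bounded away from zero and infinity. It obeys}
\begin{equation}\label{trap}
F_{c_1}(t)\le F(t,\rho)\le F_{c_2}(t)\,.
\end{equation}
\emph{The background is regular and is asymptotically AdS$_5$ in the sense of Result A(iii). As $t\to\infty$ it converges smoothly to the J-fold \eqref{J}.}
\medskip

The proof is again in Appendix~\ref{app:proof}. Under $\rho\to\rho+\ell$ the metric and the scalars $\alpha,\chi$ are invariant, while $\varphi$ shifts by $-k\ell/2$. If $2\cosh(k\ell/2)=n$ is an integer, this shift is conjugate to an element of $\SL(2,\mathbb Z)$ with trace $n\ge3$. The S-fold identification of \cite{BGPSM,AGRR} then applies to the entire solution.

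The quotient is dual to $\N=4$ SYM on a circle with a duality twist and an arbitrary variation of the coupling along the geodesic. This includes the case where the whole variation is concentrated in a single jump. The infrared fixed point depends only on the monodromy. It is the three-dimensional SCFT of \cite{AT}, whose sphere free energy is $\tfrac12N^2\,\mathrm{arccosh}(n/2)$ \cite{AT,BGPSM}.

\section{Conclusions}
\label{sec:concl}

We have shown that the free function in the $\N=4$ Janus configuration is realized in supergravity. Bounded profiles correspond exactly to the complete, simply connected BPS solutions of the truncation with bounded scalars. The conformal Janus and the J-fold of \cite{BGPSM} appear as the infrared limits of infinite-dimensional families of flows.

Our results have some limitations. Uniqueness holds within the five-dimensional truncation and the stated bounds, so it says nothing about Coulomb branch vacua or five-brane sources. Regularity refers to the Poincar\'e-like patch $0<u<\infty$, and we have not studied extensions through its horizon. We have also treated only the $\N=4$ class. The $\N=2$ and $\N=1$ interfaces of \cite{BGPSM} admit arbitrary profiles in the field theory, and it would be interesting to find analogues of \eqref{cons} for them.

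Finally, the agreement of \eqref{boom} with free field theory suggests a non-renormalization theorem. A field theory proof would presumably show that supersymmetry protects the integrals $\int\gamma\,\dd y$ and $\int\gamma^{-1}\dd y$, which are exchanged by S-duality.

\appendix
\section{Derivation of the BPS equations}
\label{app:BPS}

\subsection{The $\SO(3)\times\SO(3)$ sector}

We start from the ten-scalar truncation of \cite{BEKOP}, in the conventions of \cite{ACGRR1,AGRR}. It contains two real scalars $\beta_{1,2}$ and four complex scalars $z^a$ in the unit disc. Write $z^1=(T-1)/(T+1)$, and express $z^2,z^3,-z^4$ in the same way in terms of $U_1,U_2,U_3$. After a K\"ahler transformation, the K\"ahler potential and superpotential are
\begin{equation}
\mathcal K=-\log(T+\bar T)-\sum_i\log(U_i+\bar U_i)\,,\qquad \mathcal W=2\sum_i\e^{b_i}\big(U_i+TU_jU_k\big)\,.
\end{equation}
Here $\{i,j,k\}=\{1,2,3\}$ and $(b_1,b_2,b_3)=(2\beta_1-2\beta_2,\,-4\beta_1,\,2\beta_1+2\beta_2)$.

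Let $B=\frac16\e^{\rmi\xi+V+\mathcal K/2}\mathcal W$, where $\xi$ is a phase in the Killing spinor, and let $\Xi_a=\partial_a\log\mathcal W+\partial_a\mathcal K$. It is shown in \cite{ACGRR1} that \eqref{ansatz} preserves two Poincar\'e supercharges if
\begin{equation}\label{ten}
\begin{gathered}
\partial A=B\,,\qquad \bd z^a=-\tfrac32\mathcal K^{a\bar b}\,\overline{\Xi_b}\,\bar B\,,\qquad \bd\beta_i\propto\overline{\partial_{\beta_i}\log\mathcal W}\,\bar B\,,\\
\bd B=\Big(1-\tfrac32\mathcal K^{a\bar b}\Xi_a\overline{\Xi_b}-\tfrac14|\partial_{\beta_1}\log\mathcal W|^2-\tfrac34|\partial_{\beta_2}\log\mathcal W|^2\Big)|B|^2\,.
\end{gathered}
\end{equation}
The $\SO(3)\times\SO(3)$ sector has $\beta_i=0$ and $U_i=U$ real. In this sector the supersymmetry is enhanced to eight supercharges \cite{AGRR}, since the gravitini transform in copies of the $(\mathbf2,\mathbf2)$. We find $\partial_{\beta_i}\mathcal W=0$ and
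\begin{equation}
\e^{\mathcal K}|\mathcal W|^2=\frac{9|1+\zeta|^2}{2\Sigma}\,,\qquad \Xi_T=\frac{U(\bar\zeta-1)}{\Sigma(1+\zeta)}\,,\qquad \Xi_{U_i}=\frac{\zeta-1}{6U(1+\zeta)}\,.
\end{equation}
The bracket in \eqref{ten} equals $1-2|1-\zeta|^2/|1+\zeta|^2$. Setting $B=(1+\zeta)p$, the phase of $\partial A=B$ determines $\xi$ and its modulus determines $V$. What remains is \eqref{bps1}--\eqref{bps2}.

\subsection{The equations of motion}

For a function $X$ on $\mathcal S$, the five-dimensional Laplacian is
\begin{equation}
\Box X=\frac{1}{2\Sigma|p|^2}\Big[\partial\bd X+\tfrac32\big(\partial A\,\bd X+\bd A\,\partial X\big)\Big]\,.
\end{equation}
Equations \eqref{bps1} and \eqref{pp} give
\begin{equation}
\Box A=3+\frac{1+|\zeta|^2}{\Sigma}=-\frac{\mathcal P}3\,,\qquad \Box\log U=\frac{1-|\zeta|^2}{\Sigma}\,.
\end{equation}
These are the Einstein equation along $x_{1,2}$ and the equation for $U$.

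Let $E=U\partial T$. Differentiating the second equation in \eqref{bps2} gives the first of the following identities, and the other two are direct substitutions:
\begin{equation}
\begin{aligned}
U\partial\bd T&=\tfrac32(1-\zeta-\Sigma)E\bar p+\tfrac34\Sigma(1-\zeta^2)|p|^2\,,\\
\tfrac32U(\partial A\,\bd T+\bd A\,\partial T)&=\tfrac32(1+\bar\zeta)E\bar p+\tfrac94\Sigma(1-\zeta^2)|p|^2\,,\\
-2U\,\partial T\bd T/(T+\bar T)&=-3(1-\zeta)E\bar p\,.
\end{aligned}
\end{equation}
In the sum $E$ cancels, leaving $\Box T-2(\partial_\mu T)^2/(T+\bar T)=\tfrac32(1-\zeta^2)/U$. This is the equation for $T$.

Next we use $\partial\zeta=E+\zeta(1-\zeta)p$ and $\partial\Sigma=E+\Sigma(\tfrac52-\zeta-\tfrac32\bar\zeta)p$, together with $2\partial V=\partial\Sigma/\Sigma+\partial p/p+(\tfrac32\Sigma-1)p$. They give
\begin{equation}
R_{ww}=-3\big[\partial^2A-2\partial V\partial A+(\partial A)^2\big]=\frac{3(1-\bar\zeta)Ep}{\Sigma}+\frac32(1-\zeta)^2p^2\,.
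\end{equation}
The right-hand side equals $2\partial T\partial\bar T/(T+\bar T)^2+\tfrac32(\partial\log U)^2$, as required by \eqref{lag}. Only the trace of the Ricci equation on $\mathcal S$ is left. If $\Delta$ is its residual, the Bianchi identity gives $\Delta\,\dd A=0$, and hence $\Delta=0$.

\section{Existence, uniqueness and regularity}
\label{app:proof}

We use standard estimates for uniformly elliptic equations in divergence form \cite{GT}. These are the interior and global H\"older estimates for bounded coefficients (Theorems 8.24 and 8.29), the $C^{1,\alpha}$ and Schauder estimates (Section 8.11 and Chapter 6), and the Harnack inequality (Theorem 8.20). We also use Kato's inequality \cite{Kato} in one variable. It states that a smooth function $X$ obeys $(X_+)''\ge\mathbf 1_{X>0}\,X''$ as distributions, where $X_+=\max(X,0)$. Its use for $L^1$ comparison follows an idea of \cite{BS}. In this appendix a \emph{bounded} solution is one for which both $h$ and $1/h$ are bounded.

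\subsection{Bounded solutions}

\paragraph{Step 1: interior estimates.} Equation \eqref{master} can be written as
\begin{equation}\label{div}
\partial_u\big(u^{-1}h_u\big)+\partial_s\big(u^{-1}h^{-3/2}h_s\big)=0\,.
\end{equation}
For a bounded solution this is uniformly elliptic on compact subsets of its domain. Hence $h$ is H\"older continuous there, and by iteration all its derivatives are controlled by the bounds on $h$. For a bounded solution on the whole half-plane, \eqref{scaling} then gives $|\partial^nh|\le C_nu^{-n}$.

\paragraph{Step 2: boundary values.} Let $h$ be a bounded solution on $(0,2]\times I$ and let $\psi\in C_c^\infty(I)$. As a function of $t=u^2$, the integral $m=\int h\psi\,\dd s$ obeys
\begin{equation}
2t\,m_{tt}=\int h^{-1/2}\psi_{ss}\,\dd s\,.
\end{equation}
Both $m$ and $t\,m_{tt}$ are bounded, so $|m_t|\le C(1+|\log t|)$ for $t\le1$. A weak boundary value $h_\UV$ therefore exists, and
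\begin{equation}\label{weak}
\Big|\int(h-h_\UV)\psi\,\dd s\Big|\le Cu\qquad(u\le1)\,.
\end{equation}
The constant depends only on $\psi$ and the bounds on $h$. Together with Step 1 this gives compactness. A sequence of solutions that is locally uniformly bounded up to $u=0$ has a smoothly convergent subsequence, and the boundary values converge weakly to that of the limit.

\paragraph{Step 3: uniqueness.} For a bounded solution on the half-plane, define $H$ by
\begin{equation}
H_s=h\,,\qquad H_u=u\int_u^\infty h^{-3/2}h_s\,\frac{\dd u'}{u'}\,,\qquad H(0,0)=0\,.
\end{equation}
By Step 1 the integral converges and $|H_u|\le C$, and by \eqref{div} the two derivatives are compatible. The function $H$ is Lipschitz up to the boundary, where its derivative is $h_\UV$. It satisfies $H_{uu}-H_u/u=2(h^{-1/2})_s$.

Let $\tilde h$ be a second bounded solution with the same boundary value, and set $X=H-\tilde H$. Then $|X|\le Cu$ and
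\begin{equation}\label{kappa}
LX\equiv X_{uu}-\frac{X_u}{u}+(\kappa X_s)_s=0\,,\qquad \kappa=\frac{2}{\sqrt{h\tilde h}\,\big(\sqrt h+\sqrt{\tilde h}\big)}\,.
\end{equation}
Here $\kappa$ and $u\kappa_s$ are bounded. We have $Lu^2=0$ and $Lu=-1/u$. On the strip $0<u<R$ it follows that $L(Mu+\sqrt{1+s^2})<0$ for a large enough constant $M$. The maximum principle gives
\begin{equation}
|X|\le\frac{Cu^2}{R}+\epsilon\big(Mu+\sqrt{1+s^2}\big)
\end{equation}
for every $\epsilon>0$, because this holds at $u=0$, at $u=R$ and at large $|s|$. Sending $\epsilon\to0$ and then $R\to\infty$ yields $X=0$.

\paragraph{Step 4: continuity.} Consider uniformly bounded solutions on rectangles $(0,n]\times[-n,n]$ whose boundary values converge weakly as $n\to\infty$. By Steps 2 and 3 they converge smoothly on compact sets to the unique bounded solution with the limiting boundary value. This proves A(iv).

Apply this to $h(u_nu,s_n+u_ns)$ with $u_n\to0$, where $h$ is any solution that is bounded near the boundary point $s_0$. Suppose either that $s_n\to s_0$ and $h_\UV$ is continuous at $s_0$, or that $s_n=s_0$ is a Lebesgue point of $h_\UV$. In both cases the boundary values converge to the constant $h_\UV(s_0)$. The rescaled solutions then converge smoothly to that constant, which is AdS$_5$. This proves A(iii) and its counterpart in Result B, once the solutions have been constructed.

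\subsection{Smooth periodic data}

We now solve \eqref{Feq} for smooth periodic data with $c_1\le F_\UV\le c_2$. We allow $k=0$, in which case $s=\rho$, $F=h$, $F_c=c$ and the period is arbitrary. Below, $\langle\cdot\rangle$ is the average over $\rho$ at fixed $t$.

\paragraph{Step 5: comparison.} Let $F$ and $\tilde F$ be smooth, positive and periodic, with $\mathcal E[F]\ge\mathcal E[\tilde F]$. The difference $X=h-\tilde h$ obeys $X_{uu}-X_u/u+(\kappa X)_{ss}\ge0$, with $\kappa>0$ as in \eqref{kappa}. Apply Kato's inequality to $X$ along $u$ and to $\kappa X$ along $s$. Since the two functions have the same sign, the inequality also holds for $X_+$. In the variables \eqref{cyl} it reads
\begin{equation}
2t\,\partial_t^2(F-\tilde F)_++D(D+k)\big(\tilde F^{-1/2}-F^{-1/2}\big)_+\ge0\,.
\end{equation}
Under the average, $D(D+k)G$ becomes $k^2t\,\partial_t^2(t\langle G\rangle)$. Therefore
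\begin{equation}\label{convex}
m(t)=\Big\langle2(F-\tilde F)_++k^2t\big(\tilde F^{-1/2}-F^{-1/2}\big)_+\Big\rangle\quad\text{is convex}\,.
\end{equation}
In particular, if $F\le\tilde F$ at both ends of an interval in $t$, then $F\le\tilde F$ throughout. The same argument with $\kappa=h^{-3/2}$ applies to the linearized equation. It shows that a periodic solution of that equation which vanishes at both ends is zero.

\paragraph{Step 6: existence.} On the cylinder $\epsilon\le t\le1/\epsilon$ impose
\begin{equation}
F(\epsilon,\rho)=F_{c(\rho)}(\epsilon)\,,\qquad c(\rho)=c_1+\eta\,\big(F_\UV(\rho)-c_1\big)\,,\qquad F(1/\epsilon,\rho)=F_{c_1}(1/\epsilon)\,,
\end{equation}
with $0\le\eta\le1$. For $\eta=0$ the solution is $F_{c_1}$. The linearized Dirichlet problem has index zero and, by Step 5, no kernel. The set of $\eta$ for which a positive $C^{2,\alpha}$ solution exists is therefore open. By Step 5 every such solution obeys \eqref{trap}. The global estimates for \eqref{div} then show that this set is closed. Hence there is a solution at $\eta=1$.

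To control the limit $\epsilon\to0$, let $x=\Lambda\sqrt t$ and $F^\pm=F_\UV\,(1+x)^{\pm1}$ for $x\le x_1\equiv F_{c_2}(1)/c_1$. In this variable
\begin{equation}
2t\,\partial_t^2=\tfrac12\Lambda^2\big(\partial_x^2-x^{-1}\partial_x\big)\,,\qquad D=\partial_\rho+\tfrac12k\,x\,\partial_x\,.
\end{equation}
The term $D(D+k)(F^\pm)^{-1/2}$ is bounded independently of $\Lambda$. On the other hand, $2tF^+_{tt}\le-c_1\Lambda^2/2x_1$ and $2tF^-_{tt}\ge c_1\Lambda^2/(1+x_1)^3$. For large $\Lambda\ge x_1$ we thus have $\mathcal E[F^+]\le0\le\mathcal E[F^-]$.

The inequalities $F^-\le F\le F^+$ hold at $x=x_1$ by \eqref{trap}. They hold at $t=\epsilon$ for small $\epsilon$ because $F_c(\epsilon)=c+O(\epsilon)$. By Step 5 they hold in between. Step 1 now gives a subsequence converging as $\epsilon\to0$ to a solution on $t>0$. It obeys \eqref{trap} and attains $F_\UV$ continuously.

\paragraph{Step 7: normalization at a point.} For a point $P=(u_0,s_0)$ set $\mu=h(P)$ and
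\begin{equation}
h_P(u,s)=\mu^{-1}h\big(u_0u,\;s_0+u_0\mu^{-3/4}s\big)\,.
\end{equation}
Suppose that $h$ is bounded on the half-plane, or that $k>0$ and $h$ obeys \eqref{trap}. We claim that for each $K\ge1$ the functions $h_P$ and $1/h_P$ are bounded on $Q_K=[\frac12,2K]\times[-\frac14,\frac14]$, and that
\begin{equation}\label{growth}
h_P(u,0)\le C\,u^{4/3}\qquad(u\ge1)\,,
\end{equation}
with constants independent of $P$.

For bounded $h$ this is clear. In the other case $h\ge h_J$ gives $u_0\mu^{-3/4}\le\sqrt2\,s_0$, so $Q_K$ corresponds to original values of $s$ between $s_0/2$ and $3s_0/2$. The claim follows because, by \eqref{Fcb}, $h$ is comparable to $s^{-2}(1+t^{2/3})$.

By Step 1, all derivatives of $h_P$ are bounded in the interior of $Q_K$, uniformly in $P$. For $k>0$, equations \eqref{Fcb} and \eqref{trap} give $h/h_J\to1$ uniformly as $t\to\infty$. Hence $h_P$ converges smoothly to the normalized J-fold, which is the infrared statement of Result B.

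\paragraph{Step 8: the sign of $Z$.} For the solution of Step 6, Step 4 gives $Z/h\to1$ uniformly as $t\to0$. As $t\to\infty$ we have $Z/h\to1/3$ for $k>0$ by Step 7. For $k=0$ we have $Z/h\to1$ by Step 4, since the rescaled periodic data converge weakly to their mean. Thus $Z_-=\max(-Z,0)$ has compact support on the cylinder.

Kato's inequality applied to \eqref{Zeq} gives $(Z_-)_{uu}+(h^{-3/2}Z_-)_{ss}\ge0$. Multiply by $\psi=u^{1/2}$ if $k=0$, or by $\psi=u^{1/2}s^{3/4}$ if $k>0$, and integrate over one period. Integration by parts involves the one-form
\begin{equation}
\big(\psi\,\partial_uZ_--Z_-\psi_u\big)\,\dd s-\big(\psi\,\partial_s(h^{-3/2}Z_-)-h^{-3/2}Z_-\psi_s\big)\,\dd u\,.
\end{equation}
It is well defined on the cylinder. Indeed, for $k>0$ the identification multiplies $(s,u,h,Z,\psi)$ by $(\lambda,\lambda^{-1/2},\lambda^{-2},\lambda^{-2},\lambda^{1/2})$ with $\lambda=\e^{k\ell}$, and the one-form is invariant. There are therefore no boundary terms, and
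\begin{equation}
\int Z_-\big(\psi_{uu}+h^{-3/2}\psi_{ss}\big)\,\dd u\,\dd s\ge0\,.
\end{equation}
Since $\psi_{uu}<0$ and $\psi_{ss}\le0$, we conclude that $Z\ge0$.

\subsection{General data}

\paragraph{Step 9: existence.} For Result A, approximate $h_\UV$ weakly by smooth periodic functions with the same bounds and increasing period. For Result B, mollify $F_\UV$. In both cases Step 2 gives a limiting solution with the required boundary value. It inherits the upper and lower bounds, the inequality $Z\ge0$, and for Result B the periodicity. Together with Step 3 this proves A(i).

\paragraph{Step 10: regularity.} Let $Z_P$ be the function \eqref{Zdef} built from $h_P$, so that $Z_P(1,0)$ is the value of $Z/h$ at $P$. From $\partial_u(h_P/u^2)=-2Z_P/u^3$ and \eqref{growth} we get
\begin{equation}
\int_1^K\frac{2Z_P(u,0)}{u^3}\,\dd u=1-\frac{h_P(K,0)}{K^2}\ge\frac12
\end{equation}
for a fixed large $K$. Hence $Z_P\ge\frac12$ somewhere on this segment.

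Now $Z_P$ is a non-negative solution of \eqref{Zeq}, whose coefficients are uniformly controlled by Step 7. The Harnack inequality gives $Z_P(1,0)\ge\delta>0$, with $\delta$ independent of $P$. Thus $\mathrm{Re}\,\zeta\ge\delta$, while $|\zeta|$ is bounded by Step 7. This bounds $\alpha$ and $\chi$.

In the normalized coordinates around any point, the metric \eqref{metric} is uniformly non-degenerate and has uniformly bounded derivatives. The curvature is therefore bounded. Every point of $\mathcal S$ is also the centre of a compact geodesic ball of fixed radius, so $\mathcal S$ is complete. For bounded profiles all constants depend only on $\gamma_{\max}/\gamma_{\min}$. This proves A(ii) and the regularity in Result B.

\paragraph{Step 11: uniqueness in Result B.} For two solutions in the stated class, the function $m$ in \eqref{convex} is non-negative and convex, and it is $O(t^{2/3})$ at large $t$. By Step 4 both solutions tend to $F_\UV$ for almost every $\rho$, so $m\to0$ as $t\to0$ by dominated convergence. Such a function vanishes identically. Exchanging the two solutions shows that they are equal.

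\paragraph{Step 12: the converse.} Take a BPS solution with bounded scalars on a complete, simply connected $\mathcal S$. The function $s$ is then globally defined, and $(u,s)$ is a local diffeomorphism to the half-plane. Both $h$ and $Z/h$ are bounded above and below. By \eqref{metric}, the pull-back of the hyperbolic metric $(\dd u^2+\dd s^2)/u^2$ is uniformly equivalent to the metric on $\mathcal S$, and is therefore complete.

A local isometry from a complete manifold is a covering map, so $(u,s)$ is a diffeomorphism onto the half-plane. Step 2 provides a boundary value $h_\UV$, and \eqref{data} defines the profile. This proves A(v).

\begin{thebibliography}{99}\small
\bibitem{DEG1} E.~D'Hoker, J.~Estes and M.~Gutperle, \emph{Interface Yang-Mills, supersymmetry, and Janus}, hep-th/0603013.
\bibitem{GW} D.~Gaiotto and E.~Witten, \emph{Janus configurations, Chern-Simons couplings, and the theta-angle in $\N=4$ super Yang-Mills theory}, arXiv:0804.2907.
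\bibitem{DEG2} E.~D'Hoker, J.~Estes and M.~Gutperle, \emph{Exact half-BPS type IIB interface solutions I: Local solution and supersymmetric Janus}, arXiv:0705.0022.
\bibitem{BGPSM} N.~Bobev, F.~F.~Gautason, K.~Pilch, M.~Suh and J.~van Muiden, \emph{Holographic interfaces in $\N=4$ SYM: Janus and J-folds}, arXiv:2003.09154.
\bibitem{IST} G.~Inverso, H.~Samtleben and M.~Trigiante, \emph{Type II supergravity origin of dyonic gaugings}, arXiv:1612.05123.
\bibitem{AT} B.~Assel and A.~Tomasiello, \emph{Holographic duals of 3d S-fold CFTs}, arXiv:1804.06419.
\bibitem{ACGRR1} I.~Arav, K.~C.~M.~Cheung, J.~P.~Gauntlett, M.~M.~Roberts and C.~Rosen, \emph{Spatially modulated and supersymmetric mass deformations of $\N=4$ SYM}, arXiv:2007.15095, Section~4 and Appendix~A.
\bibitem{ACGRR2} I.~Arav, K.~C.~M.~Cheung, J.~P.~Gauntlett, M.~M.~Roberts and C.~Rosen, \emph{A new family of AdS$_4$ S-folds in type IIB string theory}, arXiv:2101.07264.
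\bibitem{Gautason} F.~F.~Gautason, \emph{New analytic Janus and $S^4$ solutions for $\N=2^*$}, arXiv:2610.17238.
\bibitem{AGRR} I.~Arav, J.~P.~Gauntlett, M.~M.~Roberts and C.~Rosen, \emph{Marginal deformations and RG flows for type IIB S-folds}, arXiv:2103.15201.
\bibitem{GS} A.~Guarino and C.~Sterckx, \emph{S-folds and holographic RG flows on the D3-brane}, arXiv:2103.12652.
\bibitem{Lunin} O.~Lunin, \emph{Strings ending on branes from supergravity}, arXiv:0706.3396.
\bibitem{Dulac} R.~Dulac, \emph{A new holographic duality for conformal mass deformations}, arXiv:2611.03784.
\bibitem{ABJMmod} I.~Arav, J.~P.~Gauntlett, M.~M.~Roberts and C.~Rosen, \emph{Spatially modulated and supersymmetric deformations of ABJM theory}, arXiv:1812.11159.
\bibitem{boomerang} A.~Donos, J.~P.~Gauntlett, C.~Rosen and O.~Sosa-Rodriguez, \emph{Boomerang RG flows in M-theory with intermediate scaling}, arXiv:1705.03000.
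\bibitem{BHS} A.~Baguet, O.~Hohm and H.~Samtleben, \emph{Consistent type IIB reductions to maximal 5D supergravity}, arXiv:1506.01385.
\bibitem{BEKOP} N.~Bobev, H.~Elvang, U.~Kol, T.~Olson and S.~S.~Pufu, \emph{Holography for $\N=1^*$ on $S^4$}, arXiv:1605.00656.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J.\ Math.\ \textbf{13} (1972) 135.
\bibitem{BS} H.~Brezis and W.~A.~Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J.\ Math.\ Soc.\ Japan \textbf{25} (1973) 565.
\end{thebibliography}

\end{document}
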